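\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\DeclareMathOperator{\Fuk}{Fuk}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\colim}{colim}

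\title{Mirror Symmetry for Wild Character Varieties with Fixed Monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove homological mirror symmetry for moduli of rank two irregular local systems on a curve of any genus, with any number of regular singularities and at least one irregular one. The Fukaya category of the moduli space with general eigenvalues, twisted by a $B$-field, is equivalent to coherent sheaves on a moduli of stable flagged local systems for the dual group, whose eigenvalues are given by the $B$-field. The unipotent case corresponds to a choice of orientation data. The same holds for $\SL_n$ when there are no regular singularities.
\end{abstract}

\maketitle

\section{Introduction}

Moduli of Higgs bundles for Langlands dual groups are expected to be mirror to one another \cite{HT,KW}. In the homological form of this expectation, one takes the wrapped Fukaya category of a smooth affine character variety, with its Stein structure, and seeks an equivalence with coherent sheaves on a character variety for the dual group.

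Beimler, Hu, Olsen and Shende \cite{BHOS} found such an equivalence for the ten Painlev\'e families of surfaces: the general member of a family is mirror to the minimal resolution of its most singular member. For other surfaces, see \cite{HK,Va}. In higher dimension, Hu and Shende \cite{HS2,HS3} have proved mirror symmetry for a large class of full rank cluster varieties; see also \cite{Hl}, and \cite{GMW} for multiplicative hypertoric varieties. Their class contains the moduli of decorated $\SL_n$-local systems with only irregular singularities. On those spaces the formal monodromy is free to vary, and the mirrors are affine. Here we fix the monodromy and allow regular singularities, which is the setting in which resolutions appear.

Let $S$ be a compact connected oriented surface with nonempty boundary, with at least one marked point on each boundary circle, and with finitely many interior punctures. We exclude unpunctured discs with at most two marked points, and the once punctured disc with one. A puncture stands for a regular singularity. A circle with $k$ marked points stands for an irregular singularity of Katz invariant $k/2$ with regular leading term; see \cite{Bo,FG}.

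A \emph{flagged local system} has a flag at each marked point, consecutive flags being transverse, and an invariant flag at each puncture. Its \emph{eigenvalues} are those of the monodromies at the punctures and of the formal monodromies at the boundary. Let $M$ be the moduli space of flagged $\SL_n$-local systems with fixed general eigenvalues. It is a smooth affine variety. Trivializing the graded pieces of the flags gives a principal bundle over $M$ for a torus $T$. Hence each
\[
b\in T^\vee:=\Hom(\pi_1T,\C^*)
\]
determines a $B$-field on $M$, and a twisted Fukaya category $\Fuk(M,b)$.

On the dual side, generic weights $\theta$, positive at the punctures, determine a stack $\cX^\theta$ of stable flagged $\PGL_n$-local systems. It is partitioned into smooth Deligne--Mumford stacks $\cX^\theta_b$, on which the eigenvalues and the topological type are fixed. For instance, when $n=2$, the ratio of the eigenvalues at a puncture is, up to sign, the value of $b$ on the loop which rescales the eigenvector there. The $\cX^\theta_b$ are proper over the affine character varieties, and play the role of the minimal resolutions in \cite{BHOS}. Precise definitions are in Sections \ref{sec:B} and \ref{sec:surfaces}.

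Our main result is:

\begin{theorem}\label{thm:main}
Let $n=2$, or let $n\ge3$ and $S$ have no punctures. There is a choice of orientation data on $M$ such that, for every $b\in T^\vee$,
\[
\Fuk(M,b)\simeq\Coh(\cY_b).
\]
Here $\cY_b=\cX^\theta_b$, unless $n$ is even and $o\ge2$ boundary circles have an odd number of marked points, in which case $\cY_b$ is an \'etale cover of $\cX^\theta_b$ of degree $2^{o-1}$.

Unipotent monodromy at the punctures and trivial formal monodromy occur for some $b$ with $b^2=1$, that is, with no twist beyond a change of orientation data.
\end{theorem}

When $S$ has genus zero and $n=2$, the two dimensional $M$ include all the Painlev\'e types except PVI. Already for these, the theorem reaches every member of the family on the B-side. The higher dimensional ones include the monodromy manifolds of the degenerate Garnier systems.

We compute no skeleta. Instead we start from the theorem of Hu and Shende and follow what happens to it when the eigenvalues are fixed. The main step is a statement about an arbitrary smooth affine variety $X$ with a function $z\colon X\to\C^*$. Winding numbers around $\C^*$ grade the morphisms of $\Fuk(X)$, and we prove:

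\begin{theorem}[Theorem \ref{thm:fibre}]
The Fukaya category of a general fibre of $z$ is the quotient of the graded Fukaya category of $X$ by those objects whose morphisms from any fixed object vanish in all large degrees.
\end{theorem}

In other words, the fibre is the Proj of the total space, in the sense of Artin and Zhang \cite{AZ}. No assumption is made on the singular fibres, or on the behaviour of $z$ at infinity. On the B-side this operation is a GIT quotient, and the quotient supplies the resolution. Dividing the A-side by a torus then corresponds to taking a fibre on the B-side. The outcome, Theorem \ref{thm:cluster}, is a mirror theorem for general symplectic leaves of cluster varieties. Finally we show that local systems with punctures fit into this setting.

The principle that mirror symmetry exchanges fibres and quotients is due to Teleman \cite{Te}; see also \cite{LS,MSZ}. Our use of gradings follows \cite{Sh}. The algebra in the proof of Theorem \ref{thm:fibre} is an A-side counterpart of the windows of \cite{HL}, which appear in toric mirror symmetry in \cite{Zh}. Cutting along the fibre of a function is used similarly in \cite{GJ}.

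\begin{remark}
One would like Theorem \ref{thm:main} for all character varieties, and we fall short of this. We do not treat surfaces with only regular singularities, so PVI is not recovered from our argument. Nor do we treat punctures in rank at least three. In both cases the input from \cite{HS3} is missing. Also, we do not identify the orientation data in the theorem. The twisted categories are defined by microsheaves, and agree with Floer theory to the extent recalled in Section \ref{sec:Bfield}.
\end{remark}

\section{Recollections on wrapped Fukaya categories}

All categories are stable, idempotent complete and $\C$-linear, and $\Coh$ is the bounded derived category. We write $\Fuk$ for the wrapped Fukaya category \cite{GPS1}, graded by a holomorphic volume form, with trivial background class. We suppress universal conventions whose only effect is to replace $b$ by $b^{-1}$.

We use the K\"unneth formula and sectorial descent from \cite{GPS2}. Descent says that if a Liouville manifold is cut along disjoint sectorial hypersurfaces, and the pieces and their boundaries are Weinstein up to deformation, then its Fukaya category is the colimit of theirs.

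An exact embedding of weakly Weinstein domains has a Viterbo restriction functor \cite{GPS2}. It is functorial \cite{HS1}, and it preserves morphisms to closed Lagrangians of the subdomain. Two weakly Weinstein forms which differ by an exact form have equivalent Fukaya categories, and the equivalence is a Viterbo restriction between arbitrarily large domains \cite[Theorem 1.1 and its proof]{HS1}.

\subsection{Stein structures}
Let $X$ be a smooth affine variety on which a torus $T$ acts, and let $T_c\subset T$ be the compact torus. Choose an equivariant normal crossings compactification $\bar X$ whose boundary supports an ample divisor with coefficients $a_i>0$. This gives a $T_c$-invariant exhaustion $\phi$ such that $dd^c\phi$ extends to a K\"ahler form on $\bar X$. In local coordinates at the boundary,
\begin{equation}\label{eq:phi}
\phi=-\sum a_i\log|x_i|^2+\text{a smooth function}.
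\end{equation}
So $\phi$ has no critical points near the boundary, and $d^c\phi$ makes large sublevel sets into Liouville domains.

Up to equivariant deformation, this structure is independent of the choices and agrees with the one induced by an equivariant affine embedding. It is also constant in families with a relative compactification, so all general fibres of an invariant map are equivalent. The proofs, by linear interpolation of potentials, are those of \cite[\S4b]{Se}.

\subsection{Winding numbers}
Given $z=(z_1,\dots,z_r)\colon X\to(\C^*)^r$, let $\Fuk^z(X)$ be generated by branes equipped with a lift of $\arg z$ to $\R^r$, with morphisms spanned by the chords of winding number zero. Changing the lift by $a\in\Z^r$ is an autoequivalence $\langle a\rangle$, and $\bigoplus_a\Hom(E',E\langle a\rangle)$ is the morphism complex in $\Fuk(X)$.

Cocores are discs, so they admit lifts. Sector inclusions preserve winding numbers, and forgetting a grading preserves colimits and detects equivalences. Hence descent, the K\"unneth formula and Viterbo restriction have graded versions.

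\subsection{Torus actions and $B$-fields}\label{sec:Bfield}
Suppose $T_c$ preserves the Liouville form and the volume form. A loop $\xi\in\pi_1T$ moves each brane $Q$ in a loop, and so gives an automorphism $s_\xi(Q)\in HW^0(Q,Q)$. Up to sign, these automorphisms commute with morphisms between branes and are preserved by equivariant sector inclusions. If $Q$ is invariant and carries a rank one local system, then $s_\xi(Q)$ is, up to sign, the holonomy along an orbit.

Now let $T$ act freely on a smooth affine variety $F$, and put $M=F/T$. Applying $b\in T^\vee$ to the Chern class in $H^2(M;\pi_1T)$ gives a $B$-field in $H^2(M;\C^*)$. We define $\Fuk(M,b)$ to be the compact objects among microsheaves on the skeleton of $M$ \cite{NS}, with Maslov data twisted by this class. If $b^2=1$, the twist is just a change of background class. Whenever the twisted data come from a stable polarization, this is the wrapped Fukaya category, by \cite{GPS3}.

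Put $R=\C[\pi_1T]=\cO(T^\vee)$. For a statement close to the following, see \cite{MSZ}.

\begin{lemma}\label{lem:quotient}
Suppose the tangent bundle of $F$ is stably trivial. Then $\Fuk(F)$ is $R$-linear, and
\[
\Ind\Fuk(M,b)\simeq\Ind\Fuk(F)\otimes_R\C_b .
\]
Moreover, $\Fuk(F)$ is generated by discs $Q$ on which each $\xi\in\pi_1T$ acts by $\pm s_\xi(Q)$.
\end{lemma}

\begin{proof}
Let $\mu$ be the moment map of an invariant Stein form, and let $P=\mu^{-1}(0)$. The Liouville field satisfies $Z\mu=\mu$, so the skeleton lies in $P$. By the Kempf--Ness theorem $P/T_c=M$, and the reduced form $\lambda_M$ is a Stein form.

Near $P$, interpolate linearly to the form $\lambda_M+\langle\mu,\vartheta\rangle$, where $\vartheta$ is a connection on $P$. The same formula lifts deformations of $\lambda_M$. So we may assume that the skeleton of $F$ is the preimage in $P$ of the skeleton $\Lambda$ of an analytic Weinstein structure on $M$.

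Locally over $\Lambda$, this preimage is $\Lambda\times T_c\subset M\times T^*T_c$. Its microsheaves therefore form a sheaf of categories on $\Lambda$ which is locally $\mu sh_\Lambda\otimes\mathrm{Loc}(T_c)$. Monodromy along the fibres makes this sheaf $R$-linear. Its base change at $b$ is $\mu sh_\Lambda$ twisted by the gerbe of rank one local systems on $P$ with fibrewise holonomy $b$, and this gerbe is the $B$-field. Base change commutes with global sections, as the category of $\C_b$-modules is dualizable over $R$.

A stable trivialization of $TF$, adjusted by a map to $U(1)$ to match the volume form, is a stable polarization with trivial background class. So \cite{GPS3} identifies the microsheaves on the skeleton of $F$ with $\Ind\Fuk(F)$. Over a small disc $D$ in the smooth part of $\Lambda$, the manifold $F$ contains a sector $T^*(D\times T_c)$. The cotangent fibres $Q$ of these sectors generate. The comparison commutes with the inclusion of such a sector, and inside it the monodromy and $s_\xi(Q)$ are both $\pm\xi\in\mathrm{End}(Q)=\C[\pi_1T]$.
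\end{proof}

\section{General fibres on the A-side}

Let $X$ be a smooth affine variety with a volume form and an action of a torus $T$ preserving it. Let $z=(z_1,z')\colon X\to\C^*\times(\C^*)^{r-1}$ be $T$-invariant. Call $E\in\Fuk^z(X)$ \emph{torsion} if, for each object $E'$, we have $\Hom^*(E',E\langle a\rangle)=0$ for all $a\in\Z^r$ with $a_1$ sufficiently large.

\begin{theorem}\label{thm:fibre}
Let $F$ be a general fibre of $z_1$. The inclusion of a sector $F\times T^*[0,1]$ gives a functor $\iota\colon\Fuk^{z'}(F)\to\Fuk^z(X)$, which induces an equivalence
\[
\Fuk^{z'}(F)\simeq\Fuk^z(X)/(\text{torsion objects}).
\]
The functor $\iota$ commutes with the shifts by $\Z^{r-1}$, takes branes to branes, and preserves the $s_\xi$ up to sign.
\end{theorem}

We first cut $X$ into pieces. Divide an annulus $A$ into three discs. The disc $A_0$ is cut off by an arc with both ends on one boundary circle. What remains is cut by two arcs which cross the annulus into a disc $A_1$, adjacent to all three arcs, and a strip $A_2$.

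\begin{lemma}\label{lem:cut}
Up to equivariant deformation, $X$ is the completion of a domain $W$ with a map to $A$, homotopic to $z_1$, such that the preimages of the $A_i$ form a Weinstein sectorial decomposition. The sector over $A_1$ is $F\times A_1$, and the one over $A_2$ is a deformation of $F\times T^*[0,1]$.
\end{lemma}

\begin{proof}
Choose $\bar X$ so that $z_1$ extends to $\bar X\to\mathbb P^1$. Off a finite set $\Sigma\subset\C^*$, this map is a submersion on $\bar X$ and on every boundary stratum. Write $d^v\phi$ for the restriction of $d\phi$ to the fibres, and measure lengths with the K\"ahler metric of $\bar X$. Over a compact subset of $\C^*\setminus\Sigma$ we may take $z_1$ as one of the coordinates in \eqref{eq:phi}. Hence
\begin{equation}\label{eq:tame}
|d^v\phi|\to\infty\quad\text{and}\quad|d\phi|=O(|d^v\phi|)\qquad\text{as }\phi\to\infty .
\end{equation}

\emph{A class of Liouville domains.} Let $A\subset\C^*$ be a large round annulus. Call a one-form $\eta$ on $A$ \emph{admissible} if it vanishes near $\Sigma$, satisfies $d\eta\ge0$ and $|\eta|=O(|d\eta|)$, and near $\partial A$ is a Liouville form with outward Liouville field. Admissible forms make up a convex set.

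Let $c\colon A\to A$ be a smooth map which is the identity near $\{d\eta=0\}$ and has $c^{-1}(\Sigma)=\Sigma$. Consider
\[
W=\{(a,x)\in A\times X: c(a)=z_1(x),\ \phi(x)\le\ell\},\qquad\lambda=d^c\phi+N\eta .
\]
We claim that $W$ is a Liouville domain with corners if first $\ell$, and then $N$, is large. The estimates will be uniform in the families used below.

Near $\Sigma$, the Liouville field $Z$ is the gradient of $\phi$, so $Z\phi>0$ on $\{\phi=\ell\}$. Away from $\Sigma$, split $Z$ into its vertical and horizontal parts. The vertical part contributes $|d^v\phi|^2$ to $Z\phi$.

Where $c$ is the identity, $d\lambda$ is K\"ahler. On the horizontal space it is $h+N\rho$ times the area form of $A$, where $h>0$ and $\rho\ge0$ is the density of $d\eta$. So the horizontal part of $Z$ is a positive multiple of the horizontal gradient of $\phi$, plus a vector of length $O(N|\eta|/(h+N\rho))=O(1)$. Thus
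\[
Z\phi\ge|d^v\phi|^2-O(|d\phi|),
\]
which is positive on $\{\phi=\ell\}$ for large $\ell$, by \eqref{eq:tame}.

On the closure of the rest of $A$ we have $d\eta>0$. There, for fixed $\ell$, the form $d\lambda$ is symplectic for large $N$. As $N\to\infty$, the horizontal part of $Z$ converges to the lift of the Liouville field of $\eta$, whose length is bounded independently of $\ell$. So the same estimate applies. The same limit shows that $Z$ points outward over $\partial A$. This proves the claim.

\emph{The Stein structure is in this class.} Let $\psi(|z_1|)$ be a subharmonic exhaustion of $\C^*$ which vanishes on an annulus around $\Sigma$, with $d^c\psi$ admissible on every larger annulus. The critical points of $\phi+N\psi$, for all $N\ge0$, lie in one compact subset of $X$. Where $\psi=0$, this follows from \eqref{eq:phi}. Over other compact subsets of $\C^*$, it follows from \eqref{eq:tame}. Near $z_1=0$ and $z_1=\infty$, it holds because the vector field $-\mathrm{Re}\sum x_i\partial_{x_i}$ increases both $\phi$ and $\bigl|\log|z_1|\bigr|$.

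Take $A$ and $\ell$ so large that $W$ contains this compact set in its interior. Then, for $\eta=d^c\psi$ and $c=\mathrm{id}$, the domain $W$ contains the skeleton of $\phi+N\psi$. So it completes to $X$.

\emph{The deformation.} Take a Liouville form on $A$ for which the $A_i$ are sectors, and which has a radial source inside $A_0$. Flatten it to zero on a small disc around the source, and move the whole picture by a diffeomorphism of $A$ so that this disc contains $\Sigma$. The result is an admissible form $\eta$. Deform $d^c\psi$ linearly to $\eta$. Then deform $c$ from the identity to a map which is constant on a neighbourhood of $A_1$. Over that neighbourhood $(W,\lambda)$ is now a product with $F$, and we have a sectorial decomposition.

Contracting $c|_{A_2}$ to a constant deforms the piece over $A_2$ to a product. The convexification of the piece over $A_0$ is again given by the formula for $W$, now over a disc. Deforming $c$ back to the inclusion, and $\eta$ to $d^c$ of a subharmonic function, makes it a Stein domain. All of these constructions are $T_c$-equivariant.
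\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fibre}]
Apply graded descent to Lemma \ref{lem:cut}. On each piece $\arg z_1$ lifts to $\R$. So each piece contributes $\Z$ copies of its $z'$-graded category, and the gluing diagram unrolls into a line. Pass to ind-completions, where the colimit is the limit along right adjoints.

Put $\cF=\Ind\Fuk^{z'}(F)$, and let $\cV$ be the corresponding category for the piece over $A_0$. The pieces over $A_2$ identify neighbouring copies of $\cF$. The Fukaya category of $A_1$ is that of the $A_2$ quiver. So, by the K\"unneth formula, the piece over $A_1$ gives the category of exact triangles in $\cF$, and the three right adjoints return the three terms. Therefore $\cM=\Ind\Fuk^z(X)$ is the category of data
\[
f_j\in\cF,\quad v_j\in\cV,\quad\text{exact triangles }\ f_{j-1}\to f_j\to\partial_jv_j\qquad(j\in\Z),
\]
for certain colimit preserving functors $\partial_j\colon\cV\to\cF$.

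Placing $A_0$ along the other boundary circle reverses the direction of the arrows. So we may assume that $\langle1,0\rangle$ replaces $(f_j,v_j)$ by $(f_{j+1},v_{j+1})$, up to autoequivalences of $\cF$ and $\cV$. The functor $\iota$ is left adjoint to $E\mapsto f_0(E)$. It takes a brane to its product with an arc, which gives the last sentence of the theorem.

Let $e\colon\cF\to\cM$ send $f$ to the datum with all $f_j=f$ and all $v_j=0$. It is fully faithful and preserves colimits, and its left adjoint is
\[
q(E)=\colim_{j\to+\infty}f_j(E).
\]
The image of $e$ is the right orthogonal to the compact objects coming from the copies of $\cV$. So $q$ is the localization at these objects. On compact objects, it identifies $\Fuk^{z'}(F)$ with the quotient of $\Fuk^z(X)$ by the kernel of $q$. Since $f_0\circ e=\mathrm{id}$, adjunction gives $q\iota\simeq\mathrm{id}$.

It remains to see that a compact object $E$ is torsion if and only if $qE=0$. Let $\tau_kE$ agree with $E$ for $j\le k$, and have $f_j=f_k$ and $v_j=0$ for $j>k$. Then $E=\colim\tau_kE$, so $E$ is a retract of some $\tau_kE$. Thus $v_j(E)=0$ for $j\gg0$, and $qE=0$ if and only if $f_j(E)=0$ for $j\gg0$.

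If this holds, then the vanishing required of a torsion object is true when $E'$ comes from a copy of $\cF$ or $\cV$. It is therefore true for all compact $E'$. Conversely, let $E$ be torsion, and take $E'=\iota Q$, where $Q$ is the sum of the finitely many cocores of $F$. The shifts of $Q$ generate $\cF$, so $f_j(E)=0$ for $j\gg0$.
\end{proof}

\section{Recollections on mirror symmetry for cluster varieties}

Let $B$ be a skew-symmetric integer $m\times m$ matrix, and let $\widetilde B=\binom BC$ have $f$ further rows and rank $m$. Write $\cU=\cU(\widetilde B)$ for the spectrum of the upper cluster algebra. Its seed torus has mutable coordinates $x_k$ and invertible frozen coordinates $u_a$. Put
\[
\hat y_k=\prod_jx_j^{B_{jk}}\prod_au_a^{C_{ak}} .
\]
The subgroup $\Aut$ of the seed torus on which all $\hat y_k=1$ acts on $\cU$. For principal coefficients we write $X=\cU\binom BI$, with frozen coordinates $y_k$, and we write $H\cong(\C^*)^m$ for the group $\Aut$.

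A matrix is \emph{peelable} if mutations and deletions of sources or sinks reduce it to the empty matrix. It is \emph{sub-peelable} if it is a principal submatrix of a peelable one. The sub-peelable class is closed under mutation, principal submatrices, and adjoining a source or sink, and its members have reddening sequences \cite[Lemma 2.2]{HS3}.

\begin{theorem}[{\cite[Theorem 1.7]{HS3}}]\label{thm:HS}
Let $B$ be sub-peelable. Then $\cU$ and $X$ are smooth affine varieties. Let $\Omega$ be the log-canonical symplectic form on $X$. Then $\mathrm{Im}\,\Omega$ has a weakly Weinstein primitive $\lambda$ for which the positive locus $L_+$ is a brane and the unit seed torus $L$ is exact. There is an equivalence
\[
\Fuk(X,\lambda)\simeq\Perf(Y),\qquad L_+\mapsto\cO,
\]
where $Y$ is a second copy of $X$, with coordinates $(\check x,\check y)$. Under it, Viterbo restriction to $T^*L$ is restriction to the seed torus $\Spec\C[H_1(L)]\subset Y$. The circles dual to $x_k$ and $y_k$ correspond to the functions $\check y_k\prod_j\check x_j^{B_{jk}}$ and $\check x_k^{-1}$.
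\end{theorem}

Put $X'=X\times(\C^*)^f$ and $Y'=Y\times(\C^*)^f$, with extra coordinates $u$ and $\check u$. Let $L'\subset X'$ be the unit torus, and write $\chi^\xi$ for the monomial on $Y'$ given by $\xi\in H_1(L')$.

The torus $H\times(\C^*)^f$ acts on $X'$. If $\xi$ is one of its loops, with components $\xi_x$ and $\xi_u$ along $x$ and $u$, then $\chi^\xi=\check y^{\xi_x}\check u^{\xi_u}$ is a unit on $Y'$. Dually, the monomials in $y$ and $u$ form a sublattice of $H^1(L')$. This is the cocharacter lattice of the torus $\widehat G=H\times(\C^*)^f$ acting on $Y'$.

We need Theorem \ref{thm:HS} for an invariant Stein structure.

\begin{proposition}\label{prop:stein}
Give $X'$ a Stein structure invariant under $H_c\times(S^1)^f$. There is an equivalence $\Phi\colon\Fuk(X')\simeq\Perf(Y')$ with the following properties.
\begin{enumerate}
\item If $z$ is a basis of the cocharacter lattice of a subtorus $G\subset\widehat G$, then $\Phi$ lifts to $\Fuk^z(X')\simeq\Perf([Y'/G])$, and the shifts become tensor products with characters.
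\item There is an invariant exact Lagrangian torus, equivariantly isotopic to $L'$, whose rank one local systems are sent to the corresponding points of the seed torus of $Y'$.
\end{enumerate}
\end{proposition}

\begin{proof}
By the K\"unneth formula, it suffices to treat $X$. As in \cite{HS3}, we compare $\mathrm{Im}\,\Omega$ with a K\"ahler form using \cite{HS1}; the additional point is equivariance.

Since $B$ has a reddening sequence, $\cO(X)$ has a basis of theta functions $\vartheta_p$, which are $H$-homogeneous. Moreover there is a compact positive polytope $\Xi$, containing the origin in its interior, such that the spaces $\cO_d=\mathrm{span}\{\vartheta_p:p\in d\,\Xi\}$ form a filtration with finitely generated Rees algebra \cite[\S8]{GHKK}.

The coefficient of $\vartheta_r$ in a function is the coefficient of the monomial with exponent $r$ in its expansion at a general point near $r$ \cite[\S6]{GHKK}. Wall crossing preserves $\Omega$, so the Poisson bracket is log-canonical in these expansions. The expansions of theta functions have nonnegative coefficients. Hence every $\vartheta_r$ occurring in $\{\vartheta_p,\vartheta_{p'}\}$ also occurs in $\vartheta_p\vartheta_{p'}$, and so $\{\cO_d,\cO_d\}\subset\cO_{2d}$.

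For suitable $d$, the space $\cO_d$ generates $\cO(X)$, and $\cO_{2d}=\cO_d\cdot\cO_d$. The theta functions in $\cO_d$ then give an equivariant affine embedding in which the Poisson brackets are quadratic. Let $\beta$ be the standard Liouville form of this embedding. Let $\alpha$ be the average of $\lambda$ over $H_c$. The closed form $\alpha-\lambda$ is exact, because it is exact on $L$ and $H_1(L)\to H_1(X)$ is onto.

By \cite[Corollary 1.6]{HS1}, quadratic brackets give a diffeomorphism $\Psi$, isotopic to the identity, with $\Psi^*\beta-\alpha$ exact. It is constructed there from the Moser flows of paths of forms $s\alpha+\rho\beta$, where $s$ is a constant and $\rho$ is a function of the radius. So $\Psi$ and the isotopy are $H_c$-equivariant.

The equivalence $\Fuk(X,\beta)\simeq\Fuk(X,\lambda)$ is a Viterbo restriction between domains which we may take to contain $L$. It therefore respects winding numbers and restriction to $T^*L$. This defines $\Phi$. Viterbo restriction preserves morphisms to local systems on $L$, so (2) holds for the torus $\Psi(L)$.

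For (1), note that $L_+$ is contractible, so it lifts to the graded category, where its shifts generate. Its endomorphism ring $\cO(Y)$ injects into $\C[H_1(L)]$ compatibly with winding numbers. So it is graded by the weights of $G$.
\end{proof}

\section{Stable quotients on the B-side}\label{sec:B}

We first identify the torsion objects. Let $G=(\C^*)^r$ act on a smooth affine variety $V_0$, and let $G_i$ be the product of the first $i$ factors. Define $V_i\subset V_{i-1}$ to be the locus where some $G_{i-1}$-invariant homogeneous function on $V_0$, of positive $i$th weight, does not vanish. The stabilizers of $G$ on $V_r$ are finite, as the weights of these functions form a triangular matrix.

\begin{lemma}\label{lem:git}
The set $V_i$ is the $G_i$-semistable locus for the character $(1,N,\dots,N^{i-1})$, for $N\gg0$. An object $E\in\Perf([V_{i-1}/G])$ vanishes on $V_i$ if and only if, for each $E'$,
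\[
\Hom^*(E',E(0,\dots,0,a_i,\dots,a_r))=0\quad\text{whenever }a_i\gg0 .
\]
\end{lemma}

\begin{proof}
A point is semistable for a character when that character lies in the cone spanned by the weights of the functions not vanishing at the point. There are finitely many such cones, all rational polyhedral. Such a cone in $\R^i$ contains $(1,\dots,N^{i-1})$ for $N\gg0$ if and only if it contains $(0,\dots,0,1)$ and its projection contains $(1,\dots,N^{i-2})$ for $N\gg0$. The first assertion follows by induction.

As $V_{i-1}$ is quasi-affine, characters generate $\Perf([V_{i-1}/G])$. So the displayed condition says that each $G_{i-1}$-isotypic part of $H^*(V_{i-1},E)$ has its $i$th weights bounded above. Because $V_{i-1}$ is a semistable locus, each such part is finitely generated over $I=\cO(V_0)^{G_{i-1}}$.

A finitely generated graded $I$-module has weights bounded above if and only if every homogeneous $g\in I$ of positive weight acts nilpotently on it. One direction is clear. For the other, the module then has a finite filtration by finitely generated modules over $I/(I_{>0})$, and this ring has no positive weights.

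So the condition says that $H^*(V_{i-1}\cap\{g\ne0\},E)=0$ for all such $g$. These open sets are quasi-affine and cover $V_i$, so this means $E|_{V_i}=0$.
\end{proof}

Now return to $\cU=\cU(\widetilde B)$. Let $T$ be the identity component of $\Aut$, and let $T_0\subset T$ be the subgroup fixing all frozen variables. The identity component of $T_0$ is $T_K=K\otimes\C^*$, where $K=\ker B$. Note that $K$ is a direct summand of $\pi_1T$.

Let $F\subset\cU$ be a general common level set of the $T$-invariant frozen monomials, and put $M=F/T$. Let $\theta$ be a character of $T_K$ in the interior of a GIT chamber, with semistable locus $\cU^\theta$. Put
\[
\cX^\theta=[\cU^\theta/\Aut],\qquad
\cX^\theta_b=\{\hat y^\xi=b(\xi)\text{ for all }\xi\in K\}\subset\cX^\theta .
\]

\begin{theorem}\label{thm:cluster}
Suppose that $B$ is sub-peelable, that $\cU$ has stably trivial tangent bundle, and that $T$ acts freely on $F$. Then there is a Deligne--Mumford stack $\cY$, smooth over $T^\vee$, with
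\[
\Fuk(F)\simeq\Coh(\cY).
\]
Its fibre $\cY_b$ is a torsor over $\cX^\theta_b$ for the dual of the finite group $\pi_0(T_0)$. For suitable orientation data on $M$, we have $\Fuk(M,b)\simeq\Coh(\cY_b)$ for every $b\in T^\vee$.
\end{theorem}

\begin{proof}
\emph{Step 1: principal coefficients.} Consider the $m$ units $y_k\prod_au_a^{-C_{ak}}$ on $X'$. As $\widetilde B$ has full rank, the torus $H\times(\C^*)^f$ permutes their level sets transitively, with stabilizer $\Aut$. The level set at $1$ is $\cU$. Indeed, it is smooth and affine, and the initial and adjacent seed tori cover it up to codimension two, because they so cover $X'$. In particular, $[\cU/\Aut]=[X/H]=[Y/H]$.

Let $\Gamma$ be the lattice of $T$-invariant monomials in $y$ and $u$. It is spanned by these $m$ units and the $T$-invariant monomials in $u$. So $F$ is a general fibre of $z\colon X'\to(\C^*)^r$, for any basis $z$ of $\Gamma$. Let $G\subset\widehat G$ be the torus with cocharacter lattice $\Gamma$.

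\emph{Step 2: the fibre.} For $\xi\in K$, the monomial $y^\xi$ lies in $\Gamma$. So $G$ contains $T_K\subset H$. Any character of $\widehat G$ which is trivial on $T_K$ has a multiple which is the weight of a unit on $Y'$. Hence semistability for $G$ is the same as semistability for $T_K$.

Choose the basis $z$ so that the last vector of the dual basis restricts on $T_K$ to a positive multiple of $\theta$. Define $V_i$ as above, starting from $V_0=Y'$. By Lemma \ref{lem:git}, $V:=V_r$ is $Y^\theta\times(\C^*)^f$. Put $\cY=[V/G]$.

Let $F_0=X'$, and let $F_i$ be a general fibre of $z_i$ on $F_{i-1}$. Then
\[
\Fuk^{(z_{i+1},\dots,z_r)}(F_i)\simeq\Perf([V_i/G]),
\]
compatibly with the remaining shifts. For $i=0$ this is Proposition \ref{prop:stein}. It passes from $i-1$ to $i$ because Theorem \ref{thm:fibre} and Lemma \ref{lem:git} divide the two sides by the same objects. For $i=r$ we obtain $\Fuk(F)\simeq\Coh(\cY)$. This equivalence sends $Q$ to $\Phi(\iota Q)|_V$, where $\iota$ now denotes the composite of the $r$ inclusion functors.

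\emph{Step 3: the $R$-linear structure.} The normal bundle of $F$ in $\cU$ is trivial, so Lemma \ref{lem:quotient} applies. The stack $\cY$ is smooth and irreducible, with generically trivial stabilizers. So its Hochschild cohomology vanishes in negative degrees and is $\cO(\cY)$ in degree zero. The $R$-linear structure on $\Coh(\cY)$ is therefore that of a morphism $\cY\to T^\vee$, given by functions $g_\xi$ for $\xi\in\pi_1T$.

We claim that $g_\xi=\pm\chi^\xi$. The discs of Lemma \ref{lem:quotient} generate, so there is one, $Q$, for which $E=\Phi(\iota Q)$ is supported on all of $Y'$. The automorphism $s_\xi(\iota Q)$ of $E$ restricts to $\pm g_\xi$ over $V$.

Let $p\in V$ lie in the seed torus. By Proposition \ref{prop:stein}, $\cO_p$ corresponds to a local system on an invariant torus, on which $s_\xi$ acts by $\pm\chi^\xi(p)$. The two actions of $s_\xi$ on $\Hom^*(E,\cO_p)\ne0$ agree up to sign. So $g_\xi(p)=\pm\chi^\xi(p)$, and the claim follows by irreducibility.

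The signs form an element of $T^\vee$ of order at most two, which we absorb into the orientation data on $M$. Lemma \ref{lem:quotient} now identifies $\Fuk(M,b)$ with perfect complexes on the derived fibre $\cY_b$ of $\chi\colon\cY\to T^\vee$.

\emph{Step 4: the fibres.} Suppose that $d\log\chi^\xi$ vanishes at a point of $V$, for some nonzero $\xi\in\pi_1T\otimes\C$. Since $\chi^\xi=\check y^{\xi_x}\check u^{\xi_u}$, we have $\xi_u=0$, and so $\xi\in K\otimes\C$. For such $\xi$, the function $\log\check y^{\,\xi}$ is a Hamiltonian for the action of $\xi$ on $(Y,\Omega)$. The point thus has an infinite stabilizer in $T_K\subset G$, which is impossible. So $\chi$ is smooth, and $\Perf(\cY_b)=\Coh(\cY_b)$.

Finally, $\cY\to\cX^\theta=[V/\widehat G]$ is a torsor for $\widehat G/G$, which is the torus dual to $T/T_0$. The map $\chi$ is equivariant for the dual homomorphism $\widehat G/G\to T^\vee$. This homomorphism has kernel $\Hom(\pi_0T_0,\C^*)$ and cokernel $\Hom(K,\C^*)$. Since $\chi^\xi=\hat y^\xi$ for $\xi\in K$, the fibre $\cY_b$ is a torsor over $\cX^\theta_b$ for the kernel.
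\end{proof}

\section{Cluster models for the character varieties}\label{sec:surfaces}

Let $\cZ_S$ be the moduli space of decorated $\SL_n$-local systems. These have a point of $\SL_n/U$ at each marked point, with consecutive flags transverse; here $U$ is a maximal unipotent subgroup. Since $S$ has boundary, the twisted local systems of \cite{FG} give the same space, with some eigenvalues changed by signs.

For $n=2$ a decoration is a vector, and we allow punctures. At a puncture, following \cite{VdB}, we record $t\in\C^*$ and vectors $v,w$ in a nearby fibre such that
\[
\langle w,v\rangle=t^2-1,\qquad\text{monodromy}=t^{-1}\bigl(1+v\,\langle w,\cdot\rangle\bigr).
\]
When $v\ne0$, this is the same as an eigenvector $v$ with eigenvalue $t$. Allowing $v=0$ makes $\cZ_S$ affine.

The fundamental group of the punctured surface is free, with the loops around the punctures among its generators. So the space of such local systems framed at a point is open in a product of copies of $\SL_n$, of $\SL_n/U$, and of the smooth hypersurface $\langle w,v\rangle=t^2-1$. The transverse decorations at the two ends of a boundary edge trivialize the $\SL_n$-torsor of framings. Hence $\cZ_S$ is smooth and irreducible, with stably trivial tangent bundle.

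\begin{proposition}\label{prop:surface}
We have $\cZ_S\cong\cU(\widetilde B)$, where $\widetilde B$ has full rank and $B$ is sub-peelable. The frozen variables are the coordinates on the boundary edges and the $t$ at the punctures, up to constants. The $\hat y_k$ are the Fock--Goncharov coordinates of the underlying flagged $\PGL_n$-local system.
\end{proposition}

\begin{proof}
Without punctures, this is \cite{FG,IOS} together with \cite[Theorem 1.2]{HS3}. So let $n=2$.

Choose an ideal triangulation without self-folded triangles \cite{FST}. For each edge $e$, let $x_e$ be the pairing of the vectors at its ends, using $v$ at punctures. As in \cite{FT}, this involves a choice of how $e$ approaches a puncture, which changes $x_e$ by a power of $t$. Gluing triangles shows that the locus where all $x_e\ne0$ is a torus, with coordinates the $x_e$ and the $t$.

The cross-ratio $\hat y_e$ of an interior edge is a monomial in these coordinates, up to sign. Its exponents define $\widetilde B$. The cross-ratios are independent \cite{FG}, so $\widetilde B$ has full rank. We may therefore absorb the signs by rescaling the coordinates.

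Let $U_e$ be the ring of functions which are Laurent both in this seed and in its mutation at $e$. The upper cluster algebra is $\bigcap_eU_e$, by \cite{BFZ}. By the Ptolemy relation, a flip is a mutation, up to multiplying variables by units. Any two triangulations without self-folded triangles are joined by flips through such triangulations \cite{LF}. So the upper cluster algebra is independent of the triangulation, and we must show that it equals $\cO(\cZ_S)$.

First, we may add marked points. Let $S^+$ be obtained by gluing a triangle to a boundary edge $a$. The locus $x_a\ne0$ in $\cZ_{S^+}$ is $\cZ_S\times(\C^*)^2$. Inverting $x_a$ in $\bigcap U_e$ just removes $U_a$ from the intersection, since any Laurent polynomial lies in $U_a$ after multiplication by a power of $x_a$. Also, the matrix $B$ for $S$ is a principal submatrix of the one for $S^+$. So the proposition for $S^+$ implies it for $S$.

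We may thus assume that some circle has at least three marked points, and induct on the number of punctures. We use a cover of the kind introduced in \cite{Mu}. Put one puncture in a digon bounded by a boundary edge $a'$ of this circle and an interior edge $a$. Join it to the two corners by edges $r_1,r_2$. Let $S'$ be $S$ with the digon removed. Let $S''$ be $S'$ together with the triangle $(a,r_1,r_2)$.

The matrix for $S$ is obtained from the one for $S''$ by adjoining $r_1$ and $r_2$, each joined only to $a$. These are a source and a sink, so $B$ is sub-peelable.

Let $p_1,p_2$ be the vectors at the corners, compared along $a$, and let $g$ be the monodromy at the puncture. Write
\[
x_a=\langle p_1,p_2\rangle,\quad x_{a'}=\langle p_1,gp_2\rangle,\quad
x_1=\langle p_1,v\rangle,\quad x_2=\langle v,p_2\rangle,
\]
and put $x_1'=\langle w,p_2\rangle$ and $x_2'=\langle p_1,w\rangle$. The formula for $g$ and the Pl\"ucker relation give the exchange relations at $r_1$ and $r_2$:
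\begin{equation}\label{eq:digon}
x_1x_1'=t\,x_{a'}-x_a,\qquad x_2x_2'=t\,(x_{a'}-t\,x_a).
\end{equation}

Let $O_1=\{x_1x_2\ne0\}$. On $O_1$, the vector $w$ is determined by $\langle w,v\rangle=t^2-1$ and the first relation. So $O_1=\cZ_{S''}\times(\C^*)^2$, with extra coordinates $t$ and $x_{a'}$. By induction, $\cO(O_1)=\bigcap_{e\ne r_1,r_2}U_e$.

On $\{x_a\ne0\}$, the vectors $p_1,p_2$ form a basis. So this locus is cut out by \eqref{eq:digon} in $\cZ_{S'}\times(\C^*)^2\times\C^4$. Dividing $x_{a'},x_1',x_2'$ by $x_a$ shows that it is the product of $\cZ_{S'}$ with a fixed variety. Let $O_2$ be the open subset where $x_e\ne0$ for all $e\ne r_1,r_2$. By \eqref{eq:digon}, $\cO(O_2)=U_{r_1}\cap U_{r_2}$.

By \eqref{eq:digon} again, $x_1x_2=0$ implies $x_a\ne0$. So the complement of $O_1\cup O_2$ lies in the product just described, where it is the product of a hypersurface in each factor. It thus has codimension two, and
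\[
\cO(\cZ_S)=\cO(O_1)\cap\cO(O_2)=\bigcap_eU_e.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We translate Theorem \ref{thm:cluster} for $\cU=\cZ_S$.

Two points of the seed torus have the same $\hat y$ exactly when their flagged $\PGL_n$-local systems agree \cite{FG}. This happens when they differ by rescaling the decorations and twisting by a $\mu_n$-local system. Here rescaling at a puncture means $(v,w)\mapsto(sv,s^{-1}w)$. So these operations make up $\Aut$, and $T$ is the group of rescalings modulo the centre of $\SL_n$.

The $T$-invariant frozen monomials are the monomials in the eigenvalues. When $t^2\ne1$, the vector $v$ is nonzero. Hence $F/T$ is the space $M$ of the introduction.

The action of $T$ on $F$ is free. A nontrivial stabilizer would give a noncentral automorphism of a flagged local system. This automorphism preserves two transverse flags, so it is semisimple, and one of its eigenspaces is a proper summand compatible with all the flags. The monodromies of the determinant of this summand, around the punctures and boundary circles, multiply to one. That is one of finitely many nontrivial relations among the eigenvalues, and general eigenvalues avoid them all.

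Every $\PGL_n$-local system on the punctured surface lifts to $\SL_n$. So the open substack of $[\cZ_S/\Aut]$ where all $v\ne0$ is the stack of flagged $\PGL_n$-local systems. A function of positive weight for the rescaling at a puncture vanishes where $v=0$. Therefore, if $\theta$ is positive at the punctures, $\cX^\theta$ lies in this open substack. It is by definition the stack of stable flagged local systems.

The functions $\hat y^\xi$, for $\xi\in K$, are the $\Aut$-invariant frozen monomials. Up to sign, they are the monomials in the eigenvalues which are unchanged by twisting. Fixing them fixes the eigenvalues in $\PGL_n$ and the topological type. For unipotent monodromy and trivial formal monodromy they all equal $\pm1$. Since $K$ is a direct summand of $\pi_1T$, these values are attained by some $b$ with $b^2=1$.

It remains to compute $\pi_0(T_0)$. Before dividing by the centre, $T_0$ has a connected factor for each puncture and for each circle with an even number of marked points. For each odd circle it has a factor consisting of the diagonal matrices in $\SL_n$ fixed by the longest element of the Weyl group. This factor is connected if $n$ is odd. If $n$ is even it has two components, and the centre meets both. So $|\pi_0(T_0)|=2^{o-1}$ when $n$ is even and $o\ge1$, and $T_0$ is connected otherwise.
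\end{proof}

\end{document}
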